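# Metastable Localized Icosahedral Quasicrystals of Unbounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized states of the two-scale phase field crystal model in unbounded three-dimensional space. When the two scales are sharply selected and in the golden ratio, we prove that a single state point supports infinitely many metastable states with exact icosahedral symmetry, surrounded by liquid. They consist of density spots that fill a ball, of any sufficiently large radius, in one fixed icosahedral quasilattice. The spacing of the spots and the bound on the strain are independent of the radius. As the radius grows, the states converge to an extended aperiodic equilibrium. Locally favored structures in this model therefore have no upper size limit.

PACS numbers: 61.44.Br, 81.10.Aj, 61.50.Ah

A liquid that is stable to small disturbances can nevertheless sustain finite patches of an ordered phase. Phase field crystal (PFC) models [1] offer a simple continuum setting for this phenomenon, and when two length scales are favored they also form quasicrystals (QCs) [2,3]. Subramanian, Archer, Knobloch and Rucklidge [4] found numerically that such a model has metastable localized QCs. They followed several branches of dodecagonal states in a periodic square, exhibited one icosahedral state in three dimensions (3D), and conjectured that large locally favored structures occur in systems of this kind. Later computations have located the unstable critical nuclei of QCs [5].

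Rigorous work on localized patterns, reviewed in [6], has dealt mostly with the one-scale Swift–Hohenberg equation. Radial spots bifurcate from the uniform state in 2D and 3D [7]. Computer-assisted proofs give planar dihedral patterns and hexagon patches [8], and establish the stability of individual planar patterns [9]. These results do not cover stability in 3D, or stable quasicrystalline patches of unbounded size.

Here we prove that the model of [4] has such patches. We construct a stable spot and bind copies of it through their oscillating tails, a mechanism familiar from [10]. The main difficulty is uniformity in the number of spots. In an aperiodic structure the small residual forces do not cancel by symmetry, and elasticity transmits them over long distances. We show that the resulting strain stays small up to the free surface, however large the patch.

The density perturbation $U(x)$ has free energy

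$$\mathcal F[U]=\int_{\mathbb R^3}\Big[\tfrac12U\Lambda U-\tfrac Q3U^3+\tfrac14U^4\Big]dx \tag{1}$$

and evolves by $\partial_tU=\nabla^2(\delta\mathcal F/\delta U)$. As in [4] the chemical potential is zero, so $\mathcal F$ is also the grand potential, and equilibria solve $\Lambda U=f(U):=QU^2-U^3$. The operator $\Lambda=-\mathcal L$ has symbol

$$\Lambda(k)=-\sigma_0q^{-4}(k^2-1)^2(k^2-q^2)^2-r_1p_1(k^2)-r_qp_q(k^2). \tag{2}$$

We use only that $p_1,p_q$ are fixed real polynomials of degree at most four, with $p_1(1)=p_q(q^2)=1$ and $p_1(q^2)=p_q(1)=0$. The Lifshitz–Petrich energy [2] is thus included. We take $Q=2$ and $q=1/\tau$, with $\tau=(1+\sqrt5)/2$.

An equilibrium $U_*\in H^4$ is *metastable* if, for some $c>0$ and all $U$ near $U_*$ in $H^4$, the excess $\mathcal F[U]-\mathcal F[U_*]$ is at least $c$ times the squared distance from $U$ to the translates and rotations of $U_*$. No symmetry or mass constraint is imposed on $U$.

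Lemma 3 below constructs a quasilattice $\Pi=\{\xi_i\}$ of icosahedra with unit edges, centered on a cut-and-project set. Its subset $\Pi_R$ is the part in the ball $B_R$, up to a surface layer of bounded thickness. Both are invariant under the full icosahedral group $I_h$.

**Theorem.** *There is an open set $\mathcal O\subset(0,\infty)^2$, containing the segment $5.1\le\rho_1=\rho_q\le5.2$, with the following property. Fix $(\rho_1,\rho_q)\in\mathcal O$ and a sufficiently negative $\sigma_0$, and set $r_1=\rho_1/\sigma_0$, $r_q=\rho_q/\sigma_0$. Then there are a metastable radial spot $U_s$, constants $C,\kappa>0$ and an unbounded sequence of spacings $D$ such that, for each of them, with $\eta=e^{-\kappa D/100}$:*

*(a) For every $R\ge C$ there is an exponentially localized, metastable, $I_h$-invariant equilibrium $U_R$.*

*(b) It has one spot at a position $x_i$ for each site of $\Pi_R$, with*

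$$\Big\|U_R-\sum_iU_s(\cdot-x_i)\Big\|_\infty\le C\eta,\qquad |x_i-x_j-D(\xi_i-\xi_j)|\le C\eta|\xi_i-\xi_j|. \tag{3}$$

*(c) As $R\to\infty$, $U_R$ converges locally uniformly to an $I_h$-invariant equilibrium $U_\infty$, which has no periods and satisfies (3) on all of $\Pi$. At distance $d$ from the surface of $B_R$, the nearest-neighbor vectors of $U_R$ and $U_\infty$ differ by at most $C\eta(1+d)^{-1/25}$.*

The icosahedral state of [4] was computed at $\sigma_0=-10$ and $r_1=r_q=-0.51$, that is, at $\rho_1=\rho_q=5.1$. The theorem applies far enough along the curve of constant $\rho_1,\rho_q$ through that point.

We begin with the spot. Put $\varepsilon=-1/\sigma_0$, and let $m\in\{1,q\}$ label the two wave numbers. The letters $c,C$ denote positive constants that may change from line to line.

**Lemma 1.** *For a suitable $\mathcal O$ and small $\varepsilon$ there is a nonzero radial equilibrium $U_s$. Its second variation is nonnegative, and is coercive in $H^4$ on a complement of the three translation modes.*

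*Proof.* Write $U=r^{-1}\int_0^\infty g(k)\sin kr\,dk$. Let $\Delta(k,k',p)$ be 1 if its arguments are the sides of a triangle, and 0 otherwise. Since $\int_0^\infty\sin kr\sin k'r\sin pr\,dr/r=\pi\Delta/4$, Plancherel's theorem gives

$$\frac{\mathcal F}{\pi^2}=\int\Lambda g^2-\frac Q3\int Wg+\frac18\int W^2,\qquad W(p)=\iint\Delta(k,k',p)g(k)g(k')\,dk\,dk'. \tag{4}$$

We use the norm $\|g\|^2=\int\Lambda g^2$, which is equivalent to the $H^4$ norm at fixed $\varepsilon$. Near $k=m$,

$$\Lambda=[s_m(k-m)^2/\varepsilon+\varepsilon\rho_m][1+O(|k-m|)],\qquad s_1=4\tau^2,\quad s_q=4.$$

With $I_m=\{|k-m|<\sqrt\varepsilon\}$ and $a_m=(2/\pi)\sqrt{s_m\rho_m}$, we obtain

$$\int_{I_m}\frac{dk}\Lambda=\frac2{a_m}+O(\sqrt\varepsilon),\qquad \int_{(I_1\cup I_q)^c}\frac{(1+k)^2}{\Lambda}dk=O(\sqrt\varepsilon). \tag{5}$$

Hence $\int(1+k)|g|\le C\|g\|$, and the part of this integral outside $I_1\cup I_q$ is $O(\varepsilon^{1/4})\|g\|$.

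Let $c_m=\int_{I_m}g$, and let $g^\perp$ be the orthogonal projection of $g$ onto $\{c_1=c_q=0\}$. The cubic kernel in (4) is bounded and equals 1 on all products of the intervals $I_m$. The quartic kernel $\int\Delta(k_1,k_2,p)\Delta(k_3,k_4,p)\,dp$ is Lipschitz and at most $2k_1$. So (4) equals $F_0(c_1,c_q)+\|g^\perp\|^2$, up to a quartic polynomial in $g$ whose coefficients have norm $O(\varepsilon^{1/4})$. Here

$$F_0=\tfrac12\sum_m a_mc_m^2-\tfrac Q3(c_1+c_q)^3+\tfrac18\int W_0^2,\qquad W_0=c_1^2\mathbf 1_{(0,2)}+c_q^2\mathbf 1_{(0,2q)}+2c_1c_q\mathbf 1_{(1-q,1+q)}. \tag{6}$$

By the implicit function theorem, a nondegenerate critical point of $F_0$ yields a radial equilibrium within $O(\varepsilon^{1/4})$ of it.

Now perturb this equilibrium by $Y_\ell(\hat x)\int h(k)kj_\ell(kr)\,dk$, where $Y_\ell$ is a spherical harmonic with unit mean square. Let $\vartheta$ be the angle opposite $p$ in the triangle $(k,k',p)$. The addition theorem gives $kk'j_\ell(kr)j_\ell(k'r)=(2r)^{-1}\int\Delta\,P_\ell(\cos\vartheta)\sin pr\,dp$. The second variation divided by $\pi^2$ is therefore

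$$2\int\Lambda h^2-\iiint\Delta\,P_\ell(\cos\vartheta)\big[2Qg(p)-\tfrac32W(p)\big]h(k)h(k'). \tag{7}$$

We have $|P_\ell|\le1$ and $|P_\ell(\cos\vartheta)|\le\sqrt{2/(\pi\ell\sin\vartheta)}$ [11]. In particular, the $P_\ell$ are equicontinuous on compact subsets of $(-1,1)$. Also, $g$ is bounded in $L^1$ and concentrates on the $I_m$, while $W\to W_0$ in $L^1$. Thus, *uniformly in $\ell$*, the form (7) equals $z\cdot H_\ell z+2\|h^\perp\|^2+o(1)\|h\|^2$, where $z_m=\int_{I_m}h$ and

$$(H_\ell)_{mm'}=a_m\delta_{mm'}-2Q\sum_{p\in\{1,q\}}c_pP_\ell(\cos\vartheta)+\tfrac32\int\Delta(m,m',p)P_\ell(\cos\vartheta)W_0(p)\,dp. \tag{8}$$

The last term is positive semidefinite. Indeed, it is a positive multiple of the Gram matrix of the functions $mj_\ell(mr)$ with weight $(c_1\sin r+c_q\sin qr)^2$. The matrix $H_0$ is the Hessian of $F_0$.

Take $\rho_1=\rho_q=\rho$, so that $a_q=qa_1$. Set $b=c_q/c_1$, $t=Q/c_1$ and $\alpha=a_1/c_1^2$. The matrix $O=c_1^{-2}\int\Delta W_0$ has entries

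$$O_{11}=2+4qb+2qb^2,\quad O_{1q}=2q+4qb+(3q-1)b^2,\quad O_{qq}=2q+2(3q-1)b+2qb^2.$$

With $N_m=(O_{m1}+bO_{mq})/2$, the equations $\nabla F_0=0$ read $\alpha+N_1=t(1+b)^2=qb\alpha+N_q$. They are solved by

$$\alpha=\frac{q^2(2+3b^2-b^3)}{2(qb-1)},\qquad t=\frac{\alpha+N_1}{(1+b)^2},\qquad \rho=\Big(\frac{\pi q\alpha}{t^2}\Big)^2.$$

Here $\rho>5.23$ at $b=1.80$ and $\rho<5.08$ at $b=1.83$. This interval of $b$ therefore covers the required segment. On it,

$$8.58\le\alpha\le10.06,\quad 12.83\le N_1\le13.22,\quad O_{11}\ge10.45,\quad O_{qq}\ge8.31,\quad 8.45\le O_{1q}\le8.63.$$

The matrix $H_0/c_1^2$ is obtained from $\operatorname{diag}(\alpha,q\alpha)+\frac32O$ by subtracting $2(\alpha+N_1)/(1+b)$ from every entry. Its diagonal entries exceed $8.6$ and $2$, and its off-diagonal entry has modulus less than $4$. So $H_0>0$.

The same bounds give $\alpha/(2t)\ge1.54$ and $q\alpha/(2t)\ge0.95$. Write $P^{36},P^{60},P^{72}$ for $P_\ell$ at the cosines of $36^\circ,60^\circ,72^\circ$. Dropping the last term of (8),

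$$\frac{H_\ell}{2Qc_1}\ge\begin{pmatrix}1.54-P^{60}-bP^{36}&-P^{72}-bP^{36}\\-P^{72}-bP^{36}&0.95-(-1)^\ell P^{72}-bP^{60}\end{pmatrix}. \tag{9}$$

This matrix is affine in $b$, so only the two endpoints need checking. For $2\le\ell\le19$ the three-term recurrence gives the values below. The diagonal of (9) is positive in each case, and "det" is a lower bound for its determinant at both endpoints.

| $\ell$ | $P^{36}$ | $P^{60}$ | $P^{72}$ | det | $\ell$ | $P^{36}$ | $P^{60}$ | $P^{72}$ | det |
|---|---|---|---|---|---|---|---|---|---|
| 2 | .482 | −.125 | −.357 | 0.9 | 11 | .303 | .064 | .110 | 0.4 |
| 3 | .110 | −.438 | −.390 | 2.3 | 12 | .211 | .234 | −.163 | 0.5 |
| 4 | −.205 | −.289 | .057 | 2.9 | 13 | .048 | .166 | −.199 | 0.5 |
| 5 | −.387 | .090 | .343 | 2.2 | 14 | −.121 | −.057 | .033 | 1.7 |
| 6 | −.403 | .323 | .147 | 0.05 | 15 | −.234 | −.210 | .205 | 3.2 |
| 7 | −.274 | .223 | −.210 | 0.08 | 16 | −.253 | −.150 | .092 | 2.2 |
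| 8 | −.063 | −.074 | −.250 | 2.1 | 17 | −.178 | .052 | −.138 | 1.0 |
| 9 | .148 | −.268 | .040 | 2.1 | 18 | −.040 | .192 | −.170 | 1.0 |
| 10 | .283 | −.188 | .249 | 0.6 | 19 | .105 | .138 | .029 | 0.8 |

For $\ell\ge20$, the inequality from [11] bounds $|P^{36}|,|P^{60}|,|P^{72}|$ by $0.233,\,0.192,\,0.183$. The determinant then exceeds $0.92\times0.41-0.61^2>0$. Thus $H_\ell$ is uniformly positive for $\ell\ne1$.

For $\ell=1$ the lower diagonal entry of (9) exceeds $0.3$, so (7) is coercive on the hyperplane $z_1=0$. The translation mode is an exact null vector and accounts for the remaining direction. All these inequalities persist in a neighborhood $\mathcal O$ of the segment. ∎

The upper half-plane contains four zeros of $\Lambda$, namely $\zeta_m=m+i\varepsilon\sqrt{\rho_m/s_m}+O(\varepsilon^2)$ and $-\bar\zeta_m$. We shrink $\mathcal O$ so that $\kappa:=\operatorname{Im}\zeta_1<\operatorname{Im}\zeta_q$. Two distant spots will interact through

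$$V(D)=-\int f(U_s(x))\,U_s(x-De)\,dx,\qquad |e|=1.$$

**Lemma 2.** *For small fixed $\varepsilon$, $U_s$ and its derivatives are $O(e^{-\kappa r})$. The function $V$ has an unbounded sequence of minima $D$ with $V''(D)\ge ce^{-\kappa D}/D$. On $[D-1,D+1]$ its first three derivatives are bounded by $CV''(D)$.*

*Proof.* We first work with constants independent of $\varepsilon$. The odd function $w=rU_s$ satisfies $w=G*[w(QU_s-U_s^2)]$ on the line, where $G$ is the Green function of $\Lambda$. Since $|\Lambda'(\zeta_m)|\ge c$, residues give $|G(r)|\le Ce^{-\kappa|r|}$. By (5), $|w|\le C$ and $|U_s|\le C/(1+|r|)$.

Let $A_n=\sup|w(r)|\min(e^{0.9\kappa|r|},n)$. Splitting the convolution at distance $K/\kappa$ from the origin gives

$$A_n\le Ce^K\log(1+K/\kappa)+CA_n/K.$$

Taking $K$ large and then $n\to\infty$, we get $|w|\le C|\log\varepsilon|\,e^{-0.9\kappa|r|}$. Consequently $\Phi(k)=\int_0^\infty rf(U_s)\sin kr\,dr$ is analytic and $O(|\log\varepsilon|^3)$ for $|\operatorname{Im}k|\le1.5\kappa$.

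On $I_1$, the Euler–Lagrange equation of (4) gives $\Phi=\frac\pi2\Lambda g=\frac\pi4a_1c_1+O(\varepsilon^{1/4})$. Apply the two-constants theorem to $\Phi-\frac\pi4a_1c_1$ in the upper half-disc of radius $1.5\kappa$ about $\operatorname{Re}\zeta_1$. It shows that $\Phi(\zeta_1)\to\frac\pi4a_1c_1\neq0$.

Now fix $\varepsilon$. The convolution formula and elliptic regularity give the stated decay. In Fourier variables,

$$V(D)=-\frac4{iD}\int_{\mathbb R}\frac{\Phi(k)^2e^{ikD}}{k\Lambda(k)}\,dk.$$

Move the contour just above $\zeta_1$ and $-\bar\zeta_1$. This gives $V=BD^{-1}e^{-\kappa D}\cos(D\operatorname{Re}\zeta_1+\phi)+O(e^{-\kappa'D})$, with $B\ne0$ and $\kappa'>\kappa$. Since $\Lambda$ has degree eight, the expansion can be differentiated three times. ∎

From now on the state point is fixed, and constants are independent of $D$ and $R$.

The interaction decays exponentially, so we need a quasilattice that is made rigid by bonds of a single length. We use parallel icosahedra joined by octahedra. This motif, and the threefold and twofold separations between centers that appear below, come from models of Al–Mn–Si [12].

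Let $x\mapsto x^*$ be the conjugation $\tau\mapsto-q$ on $\mathbb Z[\tau]^3$. The twenty *link vectors* $\mathbf c$ are $(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(\pm q,0,\pm\tau)$. They generate a group $M$ with $2M\subset(2\mathbb Z[\tau])^3\subset M$. The group $I_h$ preserves $M$ and acts orthogonally on conjugates.

Call $x\in M$ *admissible* if $|x^*|<3/2$, and an *anchor of type* $\mathbf c$ if $|x^*-\mathbf c^*/2|<1/25$. Two admissible points are *linked* if they differ by a link vector. Let $\Gamma$ consist of the admissible points within $K$ links of an anchor, for a large fixed $K$. This is a cut-and-project set whose window is a finite union of finite intersections of balls. Since the window has a boundary of measure zero, $\Gamma$ has pure point diffraction [13].

At each point of $\Gamma$ center the icosahedron whose vertices are the cyclic permutations of $\frac{e_0}2(0,\pm1,\pm\tau)$, where $e_0=3/(\tau^2+\sqrt2)$. Dividing all lengths by $e_0$ gives the site set $\Pi$. The subset $\Pi_R$ consists of the icosahedra within $K'$ links of those centered in $B_R$, for another large constant $K'$.

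**Lemma 3.** *(i) Two sites are either at distance 1 (a bond) or more than $1.025$ apart. Linked icosahedra are bridged by a regular octahedron of bonds.*

*(ii) In $\Pi$ and in each $\Pi_R$, two icosahedra at distance $s$ are joined by at most $C(1+s)$ links.*

*(iii) For $0<\delta\le1$ there is a $C/\delta$-dense set of vectors $t$, called $\delta$-almost periods, such that $\Pi$ and $\Pi-t$ differ in at most $C\delta r^3$ sites of any ball of radius $r\ge1/\delta$.*

*Proof.* We use the unscaled lengths.

(i) Choose one vector $e_i$ from each opposite pair among the cyclic permutations of $q^2(0,\pm1,\pm\tau)$. Each link vector is the sum of three mutually adjacent vectors $\pm e_i$, so each $x\in M$ is an integer combination $\sum n_ie_i$. Put $N=\sum n_i^2$ and $s=\sum_{i<j}n_in_j\operatorname{sgn}(e_i\cdot e_j)$. Then

$$|x|^2=q^3(\sqrt5N+2s),\qquad |x^*|^2=\tau^3(\sqrt5N-2s). \tag{10}$$

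A difference of admissible points has $|x^*|^2<9<\sqrt5\tau^3$, so $\sqrt5(N-1)<2s\le\sqrt5N$. This excludes $N=1,2$ and leaves three cases.

- If $N=3$, then $s=3$ and $x$ is a link vector. The facing triangles are oppositely oriented and $\sqrt3-e_0\tau^2/\sqrt3=e_0\sqrt{2/3}$ apart, so they span a regular octahedron. All other pairs of vertices are more than $1.39e_0$ apart.
- If $N=4$, then $s=4$, and $x$ is the sum of the vertices of two adjacent faces. It has length 2 along a twofold axis, leaving a gap $2-\tau e_0>1.07e_0$.
- If $N\ge5$, then $|x|>2.179$. The circumradius is below $0.9511e_0$, so the gap exceeds $1.025e_0$.

(ii) Suppose $x^*=(z,\frac12,\frac12)$ with $-1\le z<1$. If $z\ge2q-1$, take the two links with conjugates $(-q,-\tau,0)$ and $(-q,\tau,0)$. Otherwise take the four links with conjugates

$$(1,-1,-1),\quad(-q,\tau,0),\quad(-q,-\tau,0),\quad(1,1,1).$$

These moves advance $x$ along the first axis by $2\tau$ and $2\tau^2$ respectively, and keep $z$ in $[-1,1)$. Every intermediate conjugate has squared norm at most $4q^2+\frac12<1.43^2$. The paths therefore remain admissible if the two transverse coordinates are changed by less than $1/25$.

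The two smallest positive $u\in2\mathbb Z[\tau]$ with $|u^*|<2$ are $2\tau$ and $2\tau^2$. So the moves run through all points of $x+2\mathbb Z[\tau](1,0,0)$ with $z\in[-1,1)$. By symmetry, the same holds for the other axes and signs. Changing one coordinate at a time, we can join any two anchors that are congruent modulo $2M$ and whose types lie in the cube $(\pm1,\pm1,\pm1)$.

The five images of this cube under $I_h$ cover all link vectors, and any two of them share a vertex. Anchors of each type are relatively dense in each coset of $2M$, because they form a cut-and-project set with an open window [13]. Finally, the link $x\mapsto x-\mathbf c$ takes an anchor of type $\mathbf c$ to one of type $-\mathbf c$, and such links connect all the cosets. Hence any two anchors at distance $s$ are joined by $O(1+s)$ links.

For large $K$, the paths between nearby anchors lie in $\Gamma$. Following a straight segment in bounded steps then proves (ii) for $\Pi$. Since $B_R$ is convex, it also proves (ii) for $\Pi_R$ when $K'$ is large.

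(iii) Take $t\in(2\mathbb Z[\tau])^3$ with $|t^*|\le\delta$. Multiplying the chains above by powers of $\tau$ shows that these vectors are $C/\delta$-dense. A center at which $\Gamma$ and $\Gamma-t$ differ has its conjugate within $\delta$ of one of finitely many spheres. Every nonzero $x\in M$ has $|x||x^*|\ge1$, so the points of a ball of radius $r$ have conjugates at least $1/(2r)$ apart. At most $C(\delta+1/r)r^3$ of them lie so near the spheres. ∎

We next reduce (1) to an energy for the spot positions, uniformly in their number. Let $D$ be a large minimum of $V$, and let $X=\{x_i\}$ be a finite set with separations at least $D-3$. Put $u^0_X=\sum_iU_s(\cdot-x_i)$. Let $Z_i$ be the translate to $x_i$ of the vector field $\chi\nabla U_s\not\equiv0$, where $\chi\ge0$ is a smooth radial cutoff. Define

$$\mathcal F_X[u]=\mathcal F[u]+\tfrac12\sum_i|\langle u,Z_i\rangle|^2.$$

For one spot, Lemma 1 makes the Hessian of $\mathcal F_X$ coercive in $H^4$. For general $X$, take a smooth partition $\chi_0^2+\sum\chi_i^2=1$, with $\chi_i=1$ within $D/5$ of $x_i$ and $\chi_i=0$ beyond $2D/5$. Localizing the Hessian at $u_X^0$ costs $O(1/D)\|h\|_{H^4}^2$. Each piece is exponentially close to the Hessian of one spot or of the liquid. The Hessian is therefore coercive uniformly in $X$.

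Coercivity survives conjugation by a slowly varying exponential weight, so the inverse Hessian is also bounded in uniformly local norms. The residual at $u_X^0$ is $O(e^{-0.9\kappa D})$ in these norms. The contraction principle now gives a locally unique critical point $u_X=u_X^0+O(e^{-0.9\kappa D})$ of $\mathcal F_X$.

If $X\subset X'$, then $u_{X'}-u_X$ solves a small perturbation of the same linear equation, with a bounded source supported within $D/3$ of $X'\setminus X$. The weighted estimate gives

$$\|u_{X'}-u_X\|_{H^4(B_1(x))}\le Ce^{-c[\operatorname{dist}(x,X'\setminus X)-D]}. \tag{11}$$

In particular, $u_X$ decays exponentially. Set $J(X)=\mathcal F_X[u_X]$, which is invariant under Euclidean motions. Differentiating the equation for $u_X$ and using coercivity shows that the partial derivatives of $J$ of each fixed positive order are bounded uniformly in $X$.

*If $X$ is a local minimum of $J$, nondegenerate modulo Euclidean motions, then $u_X$ is a metastable equilibrium.* To see this, note that $\partial J/\partial x_i$ is the vector $\langle u_X,Z_i\rangle$ multiplied by the invertible matrix $-\langle u_X,\nabla Z_i\rangle$. So the penalty vanishes at $u_X$, and $u_X$ is an equilibrium. For $u$ near $u_X$, the implicit function theorem gives a nearby $X'$ for which the penalty vanishes at $u$. Then

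$$\mathcal F[u]=\mathcal F_{X'}[u]\ge J(X')+c\|u-u_{X'}\|_{H^4}^2,$$

and metastability follows.

Let $P$ be $\Pi$ or $\Pi_R$, and write $x_i=D\xi_i+y_i$. The elongation of a bond is $y_{ij}=(\xi_j-\xi_i)\cdot(y_j-y_i)$.

**Lemma 4.** *There is an energy, understood through its derivatives when $P$ is infinite,*

$$\mathcal E_P(y)=\sum_iE_i,\qquad E_i=\tfrac14\sum_{j\text{ bonded to }i}y_{ij}^2+\sum_{n\ge1}\mathcal N_{i,n}(y), \tag{12}$$

*with the following properties. The term $\mathcal N_{i,n}$ depends only on the sites within distance $n$ of $\xi_i$ and their relative displacements, by a rule invariant under translations and $I_h$. It satisfies $|\mathcal N'_{i,n}(0)|\le C\eta e^{-n}$, and $|\mathcal N''_{i,n}|\le C\sqrt\eta\,e^{-n}$ everywhere. For finite $P$, $\mathcal E_P=J/V''(D)+\mathrm{const}$ wherever all $|y_i-y_j|\le\sqrt\eta\,|\xi_i-\xi_j|$.*

*Proof.* We work in the region $|y_i-y_j|\le3|\xi_i-\xi_j|$. For a finite set $S$ of sites, let

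$$\mathcal R(S)=J(S)-|S|\mathcal F[U_s]-\sum_{\text{bonds in }S}V(|x_i-x_j|).$$

Order the sites lexicographically. Let $S_n$ contain the sites that precede $i$ and lie within distance $n$ of it. For finite $P$, $\mathcal R(P)$ is the telescoping sum over $i$ and $n$ of

$$\mathcal R_{i,n}=\mathcal R(S_n\cup i)-\mathcal R(S_n)-\mathcal R(S_{n-1}\cup i)+\mathcal R(S_{n-1}).$$

For $n\ge2$ only $J$ contributes. By (11), this second difference of the energy density decays exponentially both away from $x_i$ and away from the spots of $S_n\setminus S_{n-1}$. Hence $|\mathcal R_{i,n}|\le e^{-cnD}$ for $n$ larger than a fixed $n_0$, which we choose with $cn_0\ge4\kappa$.

For $n\le n_0$ the number of spots is bounded, and $J=\mathcal F[u^0]+O(e^{-1.8\kappa D})$. Expand $\mathcal F[u^0]$ in the translates $U_i$ of $U_s$. For each pair, the quadratic term contributes $\int f(U_i)U_j=-V$, and the nonlinear terms that are linear in one of the two spots contribute $2V$. The remaining terms contain $U_i^2U_j^2$ or three different spots, and are $O(e^{-1.4\kappa D})$. Lemma 3(i) then gives $\mathcal R_{i,n}=O(e^{-1.02\kappa D})$.

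Interpolate these bounds with the uniform bounds on derivatives of high order. For large $D$, the first two derivatives of $\mathcal R_{i,n}/V''(D)$ are then at most $\eta e^{-2n}$. Multiply by smooth cutoffs in the ratios $|y_j-y_k|/|\xi_j-\xi_k|$, equal to 1 below 1 and to 0 above 2. This costs only a power of $n$. Averaging over the 120 images of the ordering gives $I_h$ invariance.

Finally, by Lemma 2 each bond energy divided by $V''(D)$ equals $\mathrm{const}+\frac12y_{ij}^2+O(|y_i-y_j|^3)$, with bounded third derivatives. Cut off the cubic remainder between $\sqrt\eta$ and $2\sqrt\eta$, and assign half of it to $\mathcal N_{i,1}$ at each end. ∎

It remains to find equilibria of (12) whose strain is small at every site. Let $\mathcal A$ be the operator of the quadratic part, so that $\langle\mathcal Aw,w\rangle=\sum_{\rm bonds}w_{ij}^2$. Let $\nabla w$ denote the differences of $w$ along bonds.

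A convex polyhedron with triangular faces is infinitesimally rigid [14], and adjacent polyhedra of $P$ share a triangle. By Lemma 3(ii), near each site $w$ therefore differs from an infinitesimal rigid motion by at most $C$ times the nearby elongations. Gluing these motions with a partition of unity gives a field $Iw$ on $B_R$ or $\mathbb R^3$. Its symmetric gradient is bounded locally by the elongations, and $\nabla Iw$ and $\nabla w$ bound each other locally up to the elongations.

The Poincaré, Sobolev, trace and Korn inequalities thus carry over to $P$ uniformly in $R$. In particular,

$$\|\nabla w\|_{\ell^2}^2\le C\langle\mathcal Aw,w\rangle. \tag{13}$$

This holds on $\Pi$ for square-summable $w$. It holds on $\Pi_R$ if $w$ is supported in a ball of radius $R/2$, or if $\nabla w$ is orthogonal to the gradients of infinitesimal rotations. The last case includes all $I_h$-equivariant fields.

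Write $\operatorname{div}g$ for the force that acts on a test field $\varphi$ as $\sum g\cdot\nabla\varphi$. Lemmas 3(ii) and 4 give

$$\mathcal E'(y+w)-\mathcal E'(y)=\mathcal Aw+\operatorname{div}g,\qquad |g|_i\le C\sqrt\eta\sum_je^{-c|\xi_i-\xi_j|}|\nabla w|_j. \tag{14}$$

We measure fields and forces at scale $r\ge1$ by

$$|g|_{z,r}^2=r^{-3}\!\sum_{\xi_i\in B_r(z)}\!|g|_i^2,\qquad\|g\|_r=\sup_z|g|_{z,r},\qquad [F]_{z,r}=\sup_{\operatorname{supp}\varphi\subset B_r(z)}\frac{\langle F,\varphi\rangle}{r^{3/2}\|\nabla\varphi\|_{\ell^2}}.$$

The next two lemmas adapt the compactness method of Avellaneda and Lin [15], and the comparison of translates used in almost periodic homogenization [16].

**Lemma 5.** *There is $C_1$ such that, for every small $\theta$, there are $r_\theta$ and $C_\theta$ with*

$$|\nabla w|_{z,\theta r}\le C_1|\nabla w|_{z,r}+C_\theta[\mathcal Aw]_{z,r} \tag{15}$$

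*for all $r\ge r_\theta$. On $\Pi_R$ we require that $z$ is a site and $r\le R/r_\theta$.*

*Proof.* By (13) we may subtract a solution supported in $B_r(z)$ and assume that $\mathcal Aw=0$ there. Testing with a squared cutoff and using (13) gives Caccioppoli's inequality

$$|\nabla w|_{x,s}\le Cs^{-1}|w-\mathrm{const}|_{x,2s}$$

for balls inside $B_r(z)$, including those that meet the free surface. The Sobolev inequality and Gehring's lemma [17] then bound the $p$th power mean of $\nabla w$ on $B_{3r/4}(z)$ by $C|\nabla w|_{z,r}$, for some $p>2$.

It suffices to treat a sequence with $r\to\infty$, $R/r\to\infty$, $|\nabla w|_{z,r}=1$ and $w$ of mean zero. Rescale lengths and $w$ by $r$. Along a subsequence, the domain tends to a half-space or to $\mathbb R^3$, and $Iw\to\bar w$ weakly in $H^1$ and strongly in $L^2$. The bond stresses $w_{ij}(\xi_j-\xi_i)^{\otimes2}$ converge weakly to a field $T\in L^2$ with zero divergence.

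Testing the equation with an interior cutoff times $w$ shows that the density of $\sum w_{ij}^2$ converges weakly to $T:\nabla\bar w$. Lower semicontinuity gives

$$|T|^2+|\operatorname{sym}\nabla\bar w|^2\le C\,T:\nabla\bar w\quad\text{a.e.} \tag{16}$$

Let $\nu$ be the normal to the half-space, or any direction if there is no boundary. For small $h\perp\nu$, choose $r^{-1/2}$-almost periods $t=rh+o(r)$. Then $P$ and $P-t$ differ in $o(r^3)$ sites of $B_r(z)$. Define $w^t(\xi)=w(\xi+t)$. Where this is undefined, use local averages of $Iw$, extended by reflection in the surface.

The weak equations on $P$ and $P-t$ differ only on bonds at those $o(r^3)$ sites. Since $p>2$, Hölder's inequality gives $[\mathcal Aw^t]_{z,r/2}\to0$. Caccioppoli's inequality therefore holds, with a vanishing error, for finite linear combinations of translates. In the limit, every tangential finite difference $\mathsf D$, of any order, satisfies

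$$\|\nabla\mathsf D\bar w\|_{L^2}+\|\mathsf DT\|_{L^2}\le C\|\mathsf D\bar w\|_{L^2}$$

on nested balls. By induction, the tangential derivatives of $\nabla\bar w$ and $T$ up to order three are bounded in $L^2$ on a fixed neighborhood of the origin.

Since $\partial_\nu(T\nu)$ is a sum of tangential derivatives of $T$, Sobolev embedding bounds both $\nabla_{\rm tan}\bar w$ and $T\nu$ pointwise there. From (16) we get $|T|\le C|\nabla\bar w|$ and

$$|\partial_\nu\bar w|^2\le C\big(|T\nu||\partial_\nu\bar w|+|\nabla\bar w||\nabla_{\rm tan}\bar w|\big).$$

So $\bar w$ is Lipschitz near the origin, with a constant that depends on neither $\theta$ nor the sequence. Caccioppoli's inequality at radius $\theta r$ and strong $L^2$ convergence now give (15). ∎

We can now construct the extended state, adjusting its dilation so that its mean stress vanishes. Put $T_{ij}=\partial E_i/\partial y_j$. Then $\langle\mathcal E'(y),\varphi\rangle=\sum_{i,j}T_{ij}\cdot(\varphi_j-\varphi_i)$, and the stress at site $i$ is $S_i=\sum_jT_{ij}\otimes(\xi_j-\xi_i)$. Set $\gamma=1/100$.

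**Lemma 6.** *For small $\eta$ there is an equivariant $y^\infty$ on $\Pi$ with $\mathcal E_\Pi'(y^\infty)=0$ and $|\nabla y^\infty|\le C\eta$. On every cube whose side $r$ is a power of two, $|r^{-3}\sum S_i|\le C\eta r^{-1/5}$.*

*Proof.* Introduce a screening length $L$. Suppose that a bounded field $w$ satisfies

$$\mathcal E'(y+w)-\mathcal E'(y)+L^{-2}w=\operatorname{div}g+h/L.$$

Write $a_w(r)=\|\nabla w\|_r+\|w\|_r/L$ and $b(r)=\|g\|_r+\|h\|_r$. Testing with $e^{-|\xi-z|/r}w$, and using (13) and (14), gives

$$a_w(r)\le C\big(\|w\|_r/r+b(r)\big). \tag{17}$$

For $r\ge CL$ the first term on the right can be absorbed. We also have

$$a_w(r)\le C(s/r)^\gamma\big(a_w(s)+b(r)\big),\qquad 1\le r\le s. \tag{18}$$

Indeed, (14), (15) and the Poincaré bound $\|w\|_{\theta r}\le C\|w\|_r+C_\theta r\|\nabla w\|_r$ give

$$a_w(\theta r)\le[C+C_\theta(\sqrt\eta+r/L)]\,a_w(r)+C_\theta b(r).$$

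Choose $\theta$ so that the bracket is at most $\theta^{-\gamma}$ for small $\eta$ and $r\le cL$. Iteration proves (18) below the scale $cL$, and (17) proves it above that scale.

For a dilation $\lambda$, seek $y=\lambda\xi+v$ with $\mathcal E'(y)+L^{-2}v=0$. By (14) and (17), the contraction principle gives a unique bounded solution $v$. It is equivariant and continuous in $\lambda$, and $a_v(CL)\le C\beta$, where $\beta=\eta+|\lambda|$. We claim that

$$G:=\beta+\|\nabla v\|_\infty+\|v\|_\infty/L\le C\beta,\quad\text{uniformly in }L.$$

Let $t$ be an $r^{-1/2}$-almost period with $|t|\le Cr$. Put $w=v(\cdot+t)-v$, filling in missing values from nearest sites. Then $|w|\le CGr$. Subtract the weak equations on $\Pi$ and $\Pi-t$, extending test fields in the same way. The resulting $g$ and $h$ are bounded by $CG$ and decay exponentially away from the sites where the two sets differ. Lemma 3(iii) gives $b(r)\le CGr^{-1/4}$. Using (17) at $s=r^{5/4}$ and then (18), we obtain

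$$a_w(r)\le CGr^{-1/5}.$$

Consider the two densities $S_i$ and $(|\nabla v|_i^2+L^{-2}|v_i|^2)/G$, both bounded by $CG$. Any shift of length at most $r$ lies within $C\sqrt r$ of such a $t$. So the average of either density on a cube of side $r$ changes by at most $CGr^{-1/5}$ under that shift. The concentric cube of side $2r$ is a union of eight shifted cubes. Summing over doublings, we find that each cube average lies within $CGr^{-1/5}$ of the infinite-volume mean.

The mean of the second density is at most $C\beta^2/G$. Hence $a_v(r)\le C(\beta+Gr^{-1/10})$. Now apply (18) to $v$ itself, with base point $\lambda\xi$, between the scales 1 and $r$:

$$G\le Cr^\gamma(\beta+Gr^{-1/10}).$$

A large fixed $r$ proves the claim.

By icosahedral symmetry the mean stress is a scalar $p(\lambda)$ times the identity. It is continuous in $\lambda$, because the cube averages converge uniformly. Testing the equation with $v$ on growing cubes shows that $\sum_jT_{ij}\cdot(v_j-v_i)$ has nonpositive mean. Since $\operatorname{sym}\nabla Iy$ has mean $\lambda\,\mathrm{Id}$, it follows that

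$$3\lambda p(\lambda)\ge\operatorname{mean}\sum_jT_{ij}\cdot(y_j-y_i)\ge c\lambda^2-C\eta\beta-C\sqrt\eta\,\beta^2.$$

The right side is positive at $\lambda=\pm C_2\eta$, for $C_2$ large and $\eta$ small. So $p$ vanishes at some $|\lambda|\le C_2\eta$.

Choose this $\lambda$ for each $L$, and let $L\to\infty$. Equivariance and the gradient bound give a pointwise convergent subsequence of $y$, while $L^{-2}v\to0$. The bounds on the gradient and on the cube averages pass to the limit. ∎

*Proof of the theorem.* Restrict $y^\infty$ to $\Pi_R$, and let $F=\mathcal E'_{\Pi_R}(y^\infty)$ be the force created by the cut. At distance $d$ from the surface, $|F_i|\le C\eta e^{-cd}$. We first show that

$$[F]_{z,r}\le C\eta r^{-1/20},\qquad 1\le r\le R/4. \tag{19}$$

Let $\varphi$ be supported in $B_r(z)$, with $\|\nabla\varphi\|_{\ell^2}=r^{-3/2}$, so that $\sum|\nabla\varphi|\le C$. Put $h=\sqrt r$. Let $\psi$ be a smooth function equal to 1 down to depth $h$ and to 0 below depth $2h$. The pairing $\langle F,(1-\psi)\varphi\rangle$ is $O(\eta re^{-ch})$. The rest is

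$$\langle F,\psi\varphi\rangle=\sum_{i,j}\psi_jT_{ij}\cdot(\varphi_j-\varphi_i)+\sum_{i,j}(\psi_j-\psi_i)T_{ij}\cdot\varphi_i.$$

We have $|T_{ij}|\le C\eta e^{-c|\xi_i-\xi_j|}$, and the layer meets $B_r(z)$ in $O(r^2h)$ sites. So the first sum is $O(\eta\sqrt{h/r})$.

The trace inequality bounds $\sum|\varphi|$ over the layer by $Ch$. The function $\psi$ varies only at depths beyond $h$, where the $T_{ij}$ are exponentially close to those of $\Pi$. The second sum is therefore $\sum_i\varphi_i\cdot S_i\nabla\psi(\xi_i)+O(\eta/h)$.

Divide the layer into dyadic cubes of side $l\asymp r^{1/4}$. Replacing $\varphi\otimes\nabla\psi$ by its mean on each cube costs $O(\eta l/h)$, by the Poincaré inequality. Lemma 6 bounds what remains by $C\eta l^{-1/5}$. This proves (19).

By (13) and (14), $\mathcal E_{\Pi_R}$ is strictly convex and coercive on equivariant fields. Let $y=y^\infty+w$ be its minimizer among them. By symmetry, $y$ is a critical point with respect to all displacements. Test its equation with $w$, and use (19) with a partition of unity at scale $R/4$. This gives

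$$R^{-3/2}\|\nabla w\|_{\ell^2}\le C\eta R^{-1/20}.$$

Fix a site $z$ at distance $d$ from the surface, and let $M_z=\sup_{r\ge1}r^\gamma|\nabla w|_{z,r}$. Use (19) for $r>d/2$ and the exponential bound on $F$ for smaller $r$. Together they give $r^\gamma[F]_{z,r}\le C\eta(1+d)^{-1/25}$. Choose $\theta$ with $C_1\theta^\gamma\le\frac12$, and iterate (15) downward from the scale $R/r_\theta$, using (14). The result is

$$M_z\le C\eta R^{-1/25}+C\eta(1+d)^{-1/25}+C\sqrt\eta\,M_z.$$

For small $\eta$ we conclude that $|\nabla w|\le C\eta(1+d)^{-1/25}$ at $z$, uniformly in $R$.

In particular, $|y_i-y_j|\le C\eta|\xi_i-\xi_j|$. The cutoffs of Lemma 4 are therefore inactive near $y$, and $X=\{D\xi_i+y_i\}$ is a critical point of $J$. By (13) and (14), its Hessian is positive definite on a subspace of codimension six of all displacements. The six Euclidean motions lie in the kernel and account for the remaining directions. Hence $U_R=u_X$ is metastable. It is $I_h$-invariant by the uniqueness of $u_X$. This proves (a) and (b).

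As $R\to\infty$, $\nabla w\to0$ at each site, and equivariance gives $w\to0$. By (11), $U_R$ then converges in $H^4_{\rm loc}$, and so locally uniformly, to an equilibrium $U_\infty$ with the stated properties. Its periods form a closed $I_h$-invariant subgroup of $\mathbb R^3$. This subgroup is not all of $\mathbb R^3$, since $U_\infty$ is not constant. Because $I_h$ acts irreducibly, it is either trivial or a lattice, and fivefold symmetry excludes a lattice. This proves (c). ∎

We have shown that, at a fixed state point, the interface between an icosahedral structure and the liquid can be pinned at any sufficiently large radius. The number of spots grows like $R^3$, while the strain remains of order $\eta$ and the effect of the surface fades with depth. The threshold on $\sigma_0$ is locally uniform in $\mathcal O$, so such state points fill an open set. In this regime the large locally favored structures conjectured in [4] exist, and their size is unbounded.

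The result has limits. The threshold on $\sigma_0$ is not explicit, and the state points lie near the spinodal. Our states are open networks of well-separated spots, whereas those computed in [4] have peaks about one wavelength apart. Equation (3) gives long-range orientational order, and translational coherence over at least of order $1/\eta$ spacings, but we have not proved that the Bragg peaks of $\Pi$ stay infinitely sharp in $U_\infty$. The dodecagonal case in 2D is not covered, since Lemma 1 relies on the geometry of three-wave interactions in 3D.

---

[1] H. Emmerich et al., Adv. Phys. **61**, 665 (2012).

[2] R. Lifshitz and D. M. Petrich, Phys. Rev. Lett. **79**, 1261 (1997). The limit of sharply selected scales is used there for extended patterns.

[3] P. Subramanian, A. J. Archer, E. Knobloch, and A. M. Rucklidge, Phys. Rev. Lett. **117**, 075501 (2016).

[4] P. Subramanian, A. J. Archer, E. Knobloch, and A. M. Rucklidge, arXiv:1709.06401.

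[5] J. Yin, K. Jiang, A.-C. Shi, P. Zhang, and L. Zhang, arXiv:2007.15866; G. Cui, L. Zhang, P. Zhang, A.-C. Shi, and K. Jiang, arXiv:2602.13969.

[6] J. J. Bramburger, D. J. Hill, and D. J. B. Lloyd, arXiv:2404.14987.

[7] D. J. B. Lloyd and B. Sandstede, Nonlinearity **22**, 485 (2009); S. McCalla and B. Sandstede, SIAM J. Appl. Dyn. Syst. **12**, 831 (2013); D. J. Hill, arXiv:2405.16927.

[8] M. Cadiot, J.-P. Lessard, and J.-C. Nave, arXiv:2403.10450; D. Blanco and M. Cadiot, arXiv:2509.10375; K. Xie, J. Wu, and X. Xie, arXiv:2612.04282.

[9] M. Cadiot, arXiv:2505.03091; D. Blanco, arXiv:2612.26646.

[10] I. S. Aranson, K. A. Gorshkov, A. S. Lomov, and M. I. Rabinovich, Physica D **43**, 435 (1990). For a general rigorous theory of weakly interacting pulses, see S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[11] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Theorem 7.3.3.

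[12] P. Guyot and M. Audier, Philos. Mag. B **52**, L15 (1985); V. Elser and C. L. Henley, Phys. Rev. Lett. **55**, 2883 (1985); C. L. Henley, Phys. Rev. B **43**, 993 (1991).

[13] M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1 (Cambridge University Press, 2013), Chaps. 7 and 9.

[14] M. Dehn, Math. Ann. **77**, 466 (1916).

[15] M. Avellaneda and F.-H. Lin, Commun. Pure Appl. Math. **40**, 803 (1987).

[16] S. N. Armstrong and Z. Shen, arXiv:1409.2094; S. Armstrong, A. Gloria, and T. Kuusi, arXiv:1509.08390.

[17] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems* (Princeton University Press, 1983), Chap. V.
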